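\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[centering]{geometry}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Tangent bundles of blown-up Hirzebruch surfaces]{On symmetric vector fields and pseudoeffectivity of tangent bundles of blown-up Hirzebruch surfaces}
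\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rational surface, tangent bundle, weak positivity, symmetric vector field}
\subjclass[2020]{14J26, 14J60, 14M17}

\begin{document}

\begin{abstract}
Let $X$ be the blow-up of a Hirzebruch surface along a finite set of points in arbitrary position. We determine exactly when the tangent bundle $TX$ is pseudoeffective, that is, weakly positive. This solves a problem of Matsumura arising from the work of Hosono, Iwai and Matsumura. If at least seven points are blown up, then $TX$ is pseudoeffective if and only if $X$ is quasi-homogeneous. For five and six points, there are three further series and two sporadic configurations. As an application, we obtain the corresponding classification for the projective plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$.

Projective surfaces with nef tangent bundle were listed by Campana and Peternell \cite{CP91}. They contain no negative curve, so they are minimal. Blow-ups appear as soon as nefness is relaxed to pseudoeffectivity, and the answer then depends on the position of the centres. Following \cite{HIM22}, we call a vector bundle \emph{pseudoeffective} if it is weakly positive at a general point (Definition \ref{d.psef}). This is stronger than the pseudoeffectivity of its tautological class. The earlier results on surfaces can be summarised as follows.

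\begin{itemize}
\item Structure theory
 \begin{itemize}
 \item The non-rational surfaces with pseudoeffective tangent bundle are the \'etale quotients of abelian surfaces and the $\bP^1$-bundles over elliptic curves \cite[Theorems 1.1 and 1.5]{HIM22}.
 \end{itemize}
\item Blow-ups of the Hirzebruch surfaces $\bF_n$ at general points
 \begin{itemize}
 \item The tangent bundle is pseudoeffective for at most three points, and it is not for five or more \cite[\S\,4]{HIM22}. See also \cite{Par} for earlier examples.
 \end{itemize}
\item The tautological class, when $-K_X$ is nef
 \begin{itemize}
 \item On a del Pezzo surface it is pseudoeffective exactly in degree at least four \cite{Mal21,HLS22}.
 \item In degree four, the algebra of symmetric vector fields is computed in \cite{KL,BEHLV}.
 \item Rational surfaces with nef anticanonical divisor are studied in \cite{KKL}.
 \end{itemize}
\end{itemize}

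In \cite[Problem 4.6]{Mat22}, Matsumura singles out the remaining problem in the classification of surfaces. He asks what happens for the blow-up of $\bF_n$ at four general points, and for its blow-ups at special points. We give the answer for every finite subset of every $\bF_n$.

Fix a ruling of $\bF_n$ and a section $\sigma$ with $\sigma^2=-n$. Given a finite set $Z\subseteq\bF_n$, we say that a fibre has \emph{type} $(r,\varepsilon)$ if it contains $r$ points of $Z\setminus\sigma$ and $\varepsilon\in\{0,1\}$ points of $Z\cap\sigma$.

\begin{thm}\label{t.main}
Let $X$ be the blow-up of a Hirzebruch surface along a finite set. Then $TX$ is pseudoeffective if and only if $X\cong\Bl_Z\bF_n$ for a pair $(n,Z)$ in the following list.
\begin{enumerate}
\item\label{i.four} $|Z|\leq 4$.
\item\label{i.qh} $n\geq1$, and $Z$ is contained in two fibres, of types $(r_1,\varepsilon_1)$ and $(r_2,\varepsilon_2)$ with $r_2\leq\min\{1,n-1\}$.
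\item\label{i.two} $n\geq1$, and $Z$ is contained in two fibres, of types $(r_1,\varepsilon_1)$ and $(r_2,\varepsilon_2)$ with $r_1,r_2\leq2$.
\item\label{i.sections} $Z$ is contained in the set of six points cut out by three fibres on two disjoint sections.
\item\label{i.cross} $Z$ lies on three fibres, of types $(2,1)$, $(0,1)$ and $(0,1)$.
\item\label{i.cayley} $n=0$ and $Z=\{(0,0),(0,\infty),(\infty,0),(\infty,\infty),(1,1)\}$.
\item\label{i.quartic} $n=0$ and $Z=\{(0,\infty),(1,\infty),(\infty,\infty),(0,0),(\infty,1)\}$.
\end{enumerate}
\end{thm}

The surface \eqref{i.cayley} is the minimal resolution of Cayley's nodal cubic. The surfaces \eqref{i.qh} carry two generically independent vector fields, so they are quasi-homogeneous. In all other cases $|Z|\leq6$, which gives the following.

\begin{cor}
The blow-up of a Hirzebruch surface at seven or more distinct points has pseudoeffective tangent bundle if and only if it is quasi-homogeneous.
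\end{cor}

For the plane the list is shorter.

\begin{cor}\label{c.plane}
The blow-up of $\bP^2$ along a finite set $Z$ has pseudoeffective tangent bundle if and only if $|Z|\leq5$, or $Z$ lies on a line, or $Z$ consists of the six intersection points of four lines in general position.
\end{cor}

The sufficiency in Theorem \ref{t.main} is proved in Section \ref{s.constr} by constructing twisted symmetric vector fields. For the necessity, we decompose such a field into eigenvectors for a torus. The coefficients are binary forms, and each exceptional curve forces one of their linear factors to have high multiplicity. Counting these factors excludes most configurations. The remaining ones are excluded by a reflection principle (Lemma \ref{l.reflection}), which shows that a linear factor of high multiplicity is accompanied by its mirror image.

\begin{rem}
The points of $Z$ are distinct throughout. We do not treat general blow-ups with infinitely near centres.
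\end{rem}

\section{Notation and basic facts}

\subsection{Pseudoeffective vector bundles}

\begin{defn}\label{d.psef}
A vector bundle $E$ on a projective manifold is pseudoeffective if, for an ample line bundle $A$ and every integer $a>0$, there is an integer $b>0$ such that $\Sym^{ab}E\otimes A^{b}$ is generically globally generated.
\end{defn}

By \cite[Proposition 2.4]{Mat23}, this holds if and only if there is an ample line bundle $A$ such that $\Sym^mE\otimes A$ is generically globally generated for every $m\geq1$.

Let $X$ be a smooth projective surface. By a \emph{tensor of degree $m$} we mean a rational section of $\Sym^mTX$. It is a binary form over $\bC(X)$, and divisibility and coprimality of tensors are understood over this field. The order $\ord_E$ along a prime divisor $E$ is additive on products of tensors.

\begin{lem}\label{l.criterion}
Let $X$ be a smooth projective surface.
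\begin{enumerate}
\item If $TX$ is pseudoeffective and $X\to X'$ is a birational morphism to a smooth projective surface, then $TX'$ is pseudoeffective.
\item Let $D$ be an effective divisor. Assume that for infinitely many $m$ there are two coprime tensors of degree $m$ with poles bounded by $D$. Then $TX$ is pseudoeffective.
\end{enumerate}
In particular, $TX$ is pseudoeffective if $X$ has two coprime regular tensors of positive degree.
\end{lem}

\begin{proof}
If the poles of a tensor on $X$ are bounded by a divisor, then its poles on $X'$ are bounded by the push-forward of that divisor. This proves (1).

For (2), let $f,g$ be the two tensors of degree $m$. At the generic point, $\Sym^\bullet TX$ is generated over $\bC(X)[f,g]$ in degrees at most $2m-2$. Hence $\Sym^{km}TX$ is generically spanned by the subsheaves $f^ig^j\Sym^mTX$ with $i+j=k-1$. Fix an ample $A$ such that $A(-D)$ is effective, and choose $c\geq 1$ such that $\Sym^mTX\otimes A^c$ is globally generated. Then $\Sym^{km}TX\otimes A^{b}$ is generically globally generated whenever $k\geq c$ and $b\geq2k$. Given $a$, take $m\geq2a$, $k=ac$ and $b=cm$.

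The last assertion follows from (2) by taking powers.
\end{proof}

We call a vector field \emph{radial} at a point if it vanishes there and its linear part is a multiple, possibly zero, of the Euler field.

\begin{lem}[Orders along an exceptional curve]\label{l.blowup}
Let $\xi$ be a vector field regular at $z$, and let $E$ be the exceptional curve over $z$. Then $\ord_E\xi\geq-1$. If $\xi(z)=0$, then $\ord_E\xi\geq0$. If $\xi$ is radial at $z$, then $\ord_E\xi\geq1$. If moreover its linear part is non-zero, then $\ord_E\xi=1$, and the quotient of $\xi$ by a local equation of $E$ is transverse to $E$.
\end{lem}

\begin{proof}
Take coordinates $x,y$ centred at $z$ and put $w=y/x$. In the chart $(x,w)$ we have $\xi=\xi(x)\partial_x+x^{-1}(\xi(y)-w\xi(x))\partial_w$, and all assertions follow.
\end{proof}

\subsection{Coordinates on Hirzebruch surfaces}

We use coordinates $(x,y)$ in which the fibres are $F_t=\{x=t\}$ and $\sigma=\{y=\infty\}$. Near $F_\infty$ the coordinates are $(x',y')=(1/x,y/x^n)$. We may move any three fibres to prescribed positions, and we may replace $y$ by $cy+\varphi(x)$, where $c\neq 0$ and $\deg\varphi\leq n$. Put
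\[
p=\partial_x,\qquad q=\partial_y,\qquad u=xp,\qquad v=yq,
\]
and define $p',q',u',v'$ in the same way. Then
\begin{equation}\label{e.change}
u'=-u-nv,\qquad v'=v,\qquad q'=x^nq,\qquad p=x'u.
\end{equation}

Suppose that a point of $Z$ is the only one on its fibre. The elementary transformation at this point changes neither $\Bl_Z\bF_n$ nor the types of the other fibres. It turns a fibre of type $(0,1)$ on $\bF_n$ into a fibre of type $(1,0)$ on $\bF_{n+1}$, and conversely.

Let $P(y)$ be a monic quadratic polynomial with distinct roots $y_1,y_2$. The vector field
\begin{equation}\label{e.R}
R=\frac{dP}{dy}\,u+P\,q
\end{equation}
is radial, with non-zero linear part, at both $(0,y_1)$ and $(0,y_2)$.

\begin{example}\label{e.Y}
Let $Y_0$ be the blow-up of $\bP^1\times\bP^1$, with coordinates $(x_1,x_2)$, at $(0,0)$, $(\infty,\infty)$ and $(1,1)$. Let $\sigma$ be the strict transform of the diagonal. For $k\leq3$, let $Y_k$ be the blow-up of $Y_0$ at the points where $\sigma$ meets the first $k$ exceptional curves.

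Contracting the strict transforms of the three lines $x_1=0,\infty,1$ maps $Y_0$ to $\bF_1$, with negative section $\sigma$. The three image points lie off $\sigma$ and on distinct fibres. They do not lie on a section disjoint from $\sigma$, since such a section would give a curve in $\bP^1\times\bP^1$ missing the diagonal. Triples of this kind are unique up to automorphisms of $\bF_1$, because four general points of $\bP^2$ are projectively unique.

Thus $Y_3$ is the blow-up of $\bF_1$ along three fibres of type $(1,1)$ whose points do not lie on two disjoint sections. An elementary transformation in the third fibre shows that $Y_2$ is the surface \eqref{i.quartic} of Theorem \ref{t.main}.
\end{example}

\subsection{Weights}

A tensor of degree $m$ which is a polynomial in $x,y,p,q$ can be written uniquely as
\[
f=\sum_{i,j\in\mathbb Z}x^iy^jf_{ij}(u,v),
\]
where the $f_{ij}$ are binary forms of degree $m$ with constant coefficients. We call $i$ the \emph{$x$-weight} and $j$ the \emph{$y$-weight}. The largest $y$-weight occurring in $f\neq0$ is denoted by $W(f)$. We write $\mult_\ell g$ for the multiplicity of a linear form $\ell$ as a factor of a binary form $g$.

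For a primitive vector $(\alpha,\beta)\in\mathbb Z^2$, let $E_{\alpha,\beta}$ be the toric divisor along which $x$ and $y$ have orders $\alpha$ and $\beta$. Thus
\[
F_0=E_{1,0},\qquad \{y=0\}=E_{0,1},\qquad \sigma=E_{0,-1},\qquad F_\infty=E_{-1,-n}.
\]
The exceptional curves over $(0,0)$ and $(0,\infty)$ are $E_{1,1}$ and $E_{1,-1}$. The following formula is standard.

\begin{lem}\label{l.toric}
We have
\[
\ord_{E_{\alpha,\beta}}f=\min_{f_{ij}\neq0}\bigl(\alpha i+\beta j+\mult_{\alpha u+\beta v}f_{ij}\bigr).
\]
\end{lem}

\begin{proof}
Choose monomial coordinates $(z,w)$ with $E_{\alpha,\beta}=\{z=0\}$. Then $z\partial_z=\alpha u+\beta v$, and $w\partial_w$ is another linear form in $u,v$. Expand each $f_{ij}$ in these two forms. The resulting monomials in $z,w,\partial_z,\partial_w$ are pairwise distinct, so no cancellation occurs.
\end{proof}

\section{Construction of symmetric vector fields}\label{s.constr}

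In this section $X=\Bl_Z\bF_n$, and we prove the sufficiency in Theorem \ref{t.main}. By Lemma \ref{l.criterion} we may always enlarge $Z$. Regularity along exceptional curves is checked with Lemma \ref{l.blowup}.

\subsection{Points on two disjoint sections}

\begin{prop}\label{p.sections}
Assume that $Z$ lies on two disjoint sections, and that either $|Z|\leq4$ or $Z$ lies on three fibres. Then $TX$ is pseudoeffective.
\end{prop}

\begin{proof}
We may assume that the sections are $\sigma$ and $\{y=0\}$, and that $Z\cap F_\infty=\emptyset$. Let $F_{t_1},\dots,F_{t_k}$ be the fibres meeting $Z$, and let $d_i-1$ be the number of points on $F_{t_i}$. The assumptions give $k\leq4$ and $\sum(1-1/d_i)\leq2$. The field $v$ vanishes on both sections, so it is regular on $X$.

Put $u_i=(x-t_i)p$. Let $\Pi_i$ be the product of $p$ and of one radial field for each point of $Z\cap F_{t_i}$, namely $u_i+v$ for $(t_i,0)$ and $u_i-v$ for $(t_i,\infty)$. Then $\Pi_i$ has degree $d_i$. For $0\leq b\leq m$, the tensor
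\[
e_{i,b}=\Pi_i^{\lfloor b/d_i\rfloor}\,u_i^{\,b-d_i\lfloor b/d_i\rfloor}\,v^{m-b}
\]
is regular on $X$ near the fibre over $t_i$. As a polynomial in $p$, its leading term is $(x-t_i)^{b-\lfloor b/d_i\rfloor}p^bv^{m-b}$.

Let $\cA$ be the rank two bundle on $\bP^1$ with local frames $(p,v)$ and $(p',v)$. It is an extension of $T\bP^1$ by $\cO\cdot v$. Let $\cE\subseteq\Sym^m\cA$ be the subsheaf which is generated by $e_{i,0},\dots,e_{i,m}$ at $t_i$ and equals $\Sym^m\cA$ elsewhere. Local sections of $\cE$ are regular tensors on $X$. The filtration of $\cE$ by the degree in $p$ has as graded pieces line bundles of degrees
\[
2b-\sum_i\bigl(b-\lfloor b/d_i\rfloor\bigr)\geq-4,\qquad 0\leq b\leq m.
\]
After twisting by $\cO(4)$, all of them have non-zero sections and vanishing $H^1$. Hence $\cE(4)$ has a global section of degree $m$ in $p$. This is a tensor coprime to $v^m$, with poles bounded by $4F_\infty$, and Lemma \ref{l.criterion} applies.
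\end{proof}

\subsection{Tensors of degree at most two}

\begin{prop}\label{p.quadrics}
In cases \eqref{i.qh}, \eqref{i.two} and \eqref{i.cross} of Theorem \ref{t.main}, the surface $X$ has two coprime regular tensors. In case \eqref{i.qh} they can be chosen to be vector fields.
\end{prop}

\begin{proof}
\emph{Case \eqref{i.qh}.} Let the first fibre be $F_0$ and the second $F_\infty$. If $r_2=1$, place the corresponding point at $y'=0$. By \eqref{e.change}, the fields $u$ and $xq$ are regular on $\bF_n$ and vanish on $Z$.

For the other two cases we use the following observation. If $Z\cap F_0=\{(0,\pm y_0),(0,\infty)\}$ and $P=y^2-y_0^2$, then
\[
Q=qR=2uv+v^2-y_0^2q^2
\]
is regular on $X$ near the fibre over $0$. Indeed, $R$ is radial at $(0,\pm y_0)$, and $u,v,q$ vanish at $(0,\infty)$. We denote by $Q'$ the analogous tensor for the points $y'=\pm y_\infty,\infty$ of $F_\infty$.

\emph{Case \eqref{i.two}.} We may assume that $F_0$ and $F_\infty$ have type $(2,1)$. Since $n\geq1$, both pairs of points off $\sigma$ can be centred as above. By \eqref{e.change},
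\[
2u^2+nQ-ny_\infty^2(x^nq)^2=2u'^2+nQ'-ny_0^2(x'^nq')^2 .
\]
The two expressions show that this tensor is regular on $X$. It is not divisible by $q$, and for $n\geq2$ the field $xq$ is regular on $X$. For $n=1$ we use instead
\[
u^2+Q=u'^2-y_0^2(x'q')^2\qquad\text{and}\qquad u'^2+Q'=u^2-y_\infty^2(xq)^2 .
\]
Both are regular on $X$. Their factors are $xp+(y\pm y_0)q$ and $p\pm y_\infty q$ respectively, so they are coprime.

\emph{Case \eqref{i.cross}.} Let $F_\infty$ be the fibre of type $(2,1)$, with its pair of points centred, and let the other two points be $(\pm1,\infty)$. Consider
\begin{align*}
f&=u'^2+(n+1)Q'-p^2\\
&=p\bigl((x^2-1)p-2xv\bigr)+(1-n-n^2)v^2-(n+1)y_\infty^2x^{2n}q^2 .
\end{align*}
The first line shows that $f$ is regular on $X$ over $x=\infty$, since $p$ vanishes on $F_\infty$. The second shows that it is regular elsewhere, since $(x^2-1)p-2xv$ is radial at $(\pm1,\infty)$ and $v,q$ vanish on $\sigma$.

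The tensor $pq$ is regular on $X$ as well. Indeed, $q$ vanishes to second order along $\sigma$. Along $F_\infty$, both factors vanish if $n\geq1$, and $p$ vanishes to second order if $n=0$. Finally, $f$ is divisible neither by $p$ nor by $q$.
\end{proof}

\subsection{Products of pencils}

We multiply vector fields tangent to pencils of rational curves, as is done for del Pezzo surfaces in \cite{HLS22} in the language of total dual VMRTs. The pencil of lines through $z\in\bP^2$ is defined by a section $\rho_z$ of $T\bP^2(-1)$, which is radial at $z$. The pencil of conics through four points, no three collinear, is defined by a section $\kappa$ of $T\bP^2(1)$. It is radial at the four base points and vanishes at the nodes of the three singular conics.

\begin{prop}\label{p.cayley}
In case \eqref{i.cayley} of Theorem \ref{t.main}, the surface $X$ has two coprime regular tensors.
\end{prop}

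\begin{proof}
Contracting the two rulings through $(1,1)$ identifies $X$ with the blow-up of $\bP^2$ at the six points $z_{ij}=L_i\cap L_j$, where $L_1,\dots,L_4$ are lines in general position. Let $\kappa$ correspond to the pencil spanned by $L_1+L_2$ and $L_3+L_4$. Then $\rho_{z_{12}}\rho_{z_{34}}\kappa^2$ is a section of $\Sym^4T\bP^2$. Its order is at least $1-1+0$ over $z_{12}$ and $z_{34}$, and at least $-1-1+2$ over the other four points. So it is regular on $X$. A different partition of the four lines into pairs gives a second tensor. It involves different pencils, so it is coprime to the first.
\end{proof}

\begin{prop}\label{p.four}
If $|Z|\leq4$, then $TX$ is pseudoeffective.
\end{prop}

\begin{proof}
We may assume that $|Z|=4$.

\emph{Step 1: $X$ is the blow-up of $\bP^2$ at five distinct points $z_1,\dots,z_5$.} If the points are collinear, we are in case \eqref{i.qh}. If exactly four are collinear, we project from the fifth and apply Proposition \ref{p.sections}. If two lines contain three points each, they meet in one of the $z_i$, and projection from it gives case \eqref{i.two}.

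Otherwise there are at least two indices $i$ such that no three of the points other than $z_i$ are collinear. Let $\kappa_i$ correspond to the conics through these four points. The tensors $\rho_{z_i}\kappa_i$ are regular on $X$ and pairwise coprime.

\emph{Step 2: $n=0$.} If $Z$ lies on two members of one ruling, Proposition \ref{p.sections} applies. If some point is the only point of $Z$ on both rulings through it, we contract these two curves and apply Step 1. In the remaining case, two of the points lie on a horizontal line and the other two on a vertical line. Then $Z$ is contained in a configuration \eqref{i.cross}.

\emph{Step 3: $n\geq1$.} We use induction on $n$. If $Z$ lies on two fibres, we are in case \eqref{i.qh} or \eqref{i.two}, unless $n=1$ and the types are $(3,0)$ and $(1,0)$. That case is covered by Step 1.

Assume that $Z$ meets at least three fibres. If one has type $(1,0)$, an elementary transformation lowers $n$. Otherwise either $Z$ has at most one point off $\sigma$, or the types are $(2,0)$, $(0,1)$, $(0,1)$. We conclude by Proposition \ref{p.sections} in the first case and by case \eqref{i.cross} in the second.
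\end{proof}

\subsection{A quartic from the moment map}

For the last surface we pull back polynomials by the moment map of a group action and control their orders along divisors. This way of producing symmetric vector fields is used in \cite{Liu23}.

\begin{prop}\label{p.quartic}
The surface $Y_2$ has two coprime regular tensors.
\end{prop}

\begin{proof}
The diagonal action of $\mathrm{SL}_2$ on $\bP^1\times\bP^1$ is generated by $e_j=x_1^j\partial_{x_1}+x_2^j\partial_{x_2}$, $j=0,1,2$. Put
\[
s=e_1^2-e_0e_2=-(x_1-x_2)^2\,\partial_{x_1}\partial_{x_2},\qquad
f=e_1^4-3e_0e_1^2e_2+e_0e_1e_2(e_0+e_2).
\]
Along the first exceptional curve over $(0,0)$, the orders of $(e_0,e_1,e_2)$ are at least $(-1,1,1)$. The second exceptional curve is $\{t=0\}$ in the coordinates $t=x_1$, $w=(x_2-x_1)/x_1^2$. In these coordinates
\[
e_0=\partial_t-2t^{-1}w\partial_w,\qquad e_1=t\partial_t-w\partial_w,\qquad e_2=t^2(\partial_t+w^2\partial_w),
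\]
so the orders are $(-1,0,2)$. Hence every monomial of $s$ and of $f$ is regular along both curves. The same holds over $(\infty,\infty)$, where $e_0$ and $e_2$ exchange their roles.

Over $(1,1)$, the tensor $s$ is regular because it is $\mathrm{SL}_2$-invariant. The fields $e_1-e_0$ and $e_2-e_1$ are radial at this point, and
\[
f=e_1^2(e_1-e_0)(e_2-e_1)-s\,e_1(e_0-2e_1+e_2).
\]
So $f$ is regular there too. Finally, $f(dx_i)=x_i^3(x_i-1)^2\neq0$ for $i=1,2$, so $f$ is coprime to $s$.
\end{proof}

\section{Obstructions to pseudoeffectivity}

\begin{notation}\label{n.V}
Let $X$ be a smooth projective surface with a birational morphism to a compactification of the $(x,y)$-plane, and assume that $TX$ is pseudoeffective. Take $A$ such that $\Sym^mTX\otimes A$ is generically globally generated for all $m\geq 1$. Trivialising $A$ by a suitable rational section, we regard $V_m=H^0(X,\Sym^mTX\otimes A)$ as a space of tensors which are polynomial in $x,y,p,q$. There is a constant $a\geq0$, independent of $m$, such that
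\[
\ord_Ef\geq-a\quad\text{for all $f\in V_m$ and all curves $E\subseteq X$.}
\]
Moreover $\dim V_m\geq m+1$, and $V_m$ contains a tensor not divisible by $q$.

When we change coordinates, we multiply all the $V_m$ by one fixed rational function to make them polynomial again. This changes orders by bounded amounts. For a monomial change of coordinates the function is a monomial, so weights change by bounded amounts as well.

We write $M\lesssim N$ if $M\leq N+C$ for a constant $C$ independent of $m$, of $f\in V_m$ and of the indices involved. We write $M\approx N$ if $M\lesssim N\lesssim M$.
\end{notation}

\subsection{Singular fibres of a ruling}

Let $X\to\bF_n$ be a birational morphism, and let $f\in V_m$ be a tensor not divisible by $q$. Then $f(dx)=\sum f_{ij}(1,0)x^{i+m}y^j$ is a non-zero polynomial. For $t\in\bC$, we denote its order along $F_t\subseteq\bF_n$ by $o_t$.

\begin{lem}\label{l.horizontal}
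We have $\sum_to_t\lesssim2m$. Assume that the fibre of $X$ over $t$ arises by blowing up one point, or two distinct points, or one point and then the resulting node. If $d$ is its number of components, then $o_t\gtrsim(1-1/d)m$.
\end{lem}

\begin{proof}
Suppose that $f_{ij}(1,0)\neq0$. Lemma \ref{l.toric}, applied to $\{y=0\}$ and to $\sigma$, gives $j\approx0$. Applied to $F_\infty$, it then gives $i\lesssim m$. This proves the first assertion.

For the second, take $t=0$ and move the blown-up points into $\{0,\infty\}$ by a projective transformation of $y$. The $d$ components of the fibre become divisors $E_{\alpha,\beta}$ with $\alpha\geq1$. If $f_{ij}(1,0)\neq0$ and $i<0$, then $f_{ij}$ has $d$ distinct linear factors of multiplicity $\gtrsim-i$. Hence $-i\lesssim m/d$.
\end{proof}

\begin{prop}\label{p.three}
Let $X$ be a smooth projective rational surface of Picard number at least $7$ with $TX$ pseudoeffective. Then every $\bP^1$-fibration on $X$ has at most three singular fibres.
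\end{prop}

\begin{proof}
Suppose not. Contracting curves in the fibres, we may assume that the singular fibres have either $(2,2,2,2,2)$ or $(3,2,2,2)$ components. They then arise from some $\bF_n$ as in Lemma \ref{l.horizontal}, with $F_\infty$ untouched. This is impossible for large $m$, since $5/2>2$ and $2/3+3/2>2$.
\end{proof}

\subsection{Estimates for the weights}

\begin{lem}[Several points on a fibre]\label{l.fibre}
Let $g\neq0$ be a polynomial tensor of degree $m$, homogeneous of $x$-weight $i$, and of degree $\delta$ in $q$. Assume that $g$ has order at least $-a$ along the exceptional curves over $r$ distinct points $(0,y_1),\dots,(0,y_r)$ of the affine plane.
\begin{enumerate}
\item We have $r(\delta-i-a)\leq2(W(g)+\delta)$.
\item Let $r\geq2$, and let $R$ be given by \eqref{e.R}. Then $R^k$ divides $x^{-i}g$ in $\bC[y,u,q]$ whenever $0\leq k\leq-2i-2a-W(g)$.
\end{enumerate}
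\end{lem}

\begin{proof}
(1) Let $c(y)$ be the coefficient of $x^iu^{m-\delta}q^\delta$ in $g$. Then $\deg c\leq W(g)+\delta$. Translate one of the points to the origin, and put $o=\ord_0c$ and $j=o-\delta$. The form $g_{ij}$ has degree exactly $\delta$ in $v$. By Lemma \ref{l.toric}, the factors $v$ and $u+v$ occur in it with multiplicities at least $-j$ and $-i-j-a$. Hence $\delta\geq-2j-i-a$, that is, $2o\geq\delta-i-a$. Now sum over the $r$ points.

(2) By Lemma \ref{l.blowup}, the fields $u$ and $R/P$ form a frame at the generic points of the two exceptional curves. Write
\[
x^{-i}g=\sum_lc_l(y)\,u^{m-l}(R/P)^l,\qquad c_l\in\bC[y,1/P].
\]
Each non-zero $c_l$ has order at least $-i-a$ at $y_1$ and at $y_2$. So its degree, meaning its pole order at infinity, is at least $-2i-2a$. As $y\to\infty$ with $u,v$ fixed, we have $R/P=y^{-1}(2u+v+O(y^{-1}))$. The forms $u^{m-l}(2u+v)^l$ are linearly independent, so $W(g)=\max(\deg c_l-l)$. Thus $c_l\neq0$ implies $l\geq-2i-2a-W(g)$. This gives the divisibility over $\bC(y)$, and Gauss's lemma gives it in $\bC[y,u,q]$.
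\end{proof}

From now on $X=\Bl_Z\bF_n$, the tensor $f\in V_m$ is non-zero, and $W=W(f)$.

\begin{cor}\label{c.fibre}
Assume that $f_{ij}\neq0$. If $F_0$ contains two points of $Z\setminus\sigma$, then
\[
-i\lesssim W\qquad\text{and}\qquad\mult_{2u+v}f_{ij}\gtrsim j-2i-2W.
\]
If it contains three such points, then $m-\mult_uf_{ij}\lesssim2W+3i$.
\end{cor}

\begin{proof}
Rescaling $x$ preserves the exceptional curves over the points of $F_0$. Hence Lemma \ref{l.fibre} applies to the component $g$ of $f$ of $x$-weight $i$. We have $W(g)\leq W$ and $m-\mult_uf_{ij}\leq\delta$, so part (1) with $r=2,3$ gives the first and the last estimate.

The field $R$ equals $y(2u+v)$ plus terms of smaller $y$-weight. So if $R^k$ divides $x^{-i}g$, then $\mult_{2u+v}f_{ij}\geq k-(W(g)-j)$. The second estimate now follows from part (2).
\end{proof}

To each monomial of $f$ we attach the pair $(j,b)$ formed by its $y$-weight and its degree in $p$. We call such a pair \emph{extremal} if it is maximal for the product order. There is an extremal pair with $j=W$. Given an extremal pair, write the sum of the corresponding monomials as $c(x)y^jp^bv^{m-b}$, and put $w_t=b-\ord_tc$ for $t\in\bC$.

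\begin{lem}[Extremal terms]\label{l.extremal}
Let $(j,b)$ be an extremal pair.
\begin{enumerate}
\item If $F_t$ contains a point of $Z\setminus\sigma$, then $2w_t\lesssim b+j$.
\item If $F_t$ contains a point of $Z\cap\sigma$, then $2w_t\lesssim b-j$.
\item If $F_t$ contains points of both kinds, then $3w_t\lesssim b$.
\item If $F_t$ contains two points of $Z\setminus\sigma$, then $w_t\lesssim W$. If moreover $j=W$, then $3w_t\lesssim b+W$.
\item For any distinct $t_1,t_2,t_3\in\bC$ we have $b+nj\lesssim w_{t_1}+w_{t_2}+w_{t_3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Translations of $x$ and $y$ preserve the degree in $p$, and they change the $y$-weights only by adding terms of smaller $y$-weight. So they preserve the extremal pairs and the corresponding terms. We may therefore assume that $t=0$, and that a chosen point off $\sigma$ is the origin.

Put $w=w_0$. The form $f_{-w,j}$ has degree exactly $b$ in $u$, so the multiplicities of its linear factors other than $v$ add up to $b$. By Lemma \ref{l.toric}, the factor $u$ has multiplicity at least $w$. The factor $u+v$ has multiplicity $\gtrsim w-j$ if $(0,0)\in Z$, and the factor $u-v$ has multiplicity $\gtrsim w+j$ if $(0,\infty)\in Z$. This proves (1)--(3). Assertion (4) follows in the same way from Corollary \ref{c.fibre}.

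For (5), write $\deg c=b+i$. Then $f_{ij}$ has degree $b$ in $u$, and Lemma \ref{l.toric} for $F_\infty$ gives $i+nj\lesssim b$. On the other hand, $\sum_k(b-w_{t_k})\leq\deg c$.
\end{proof}

\begin{prop}\label{p.221}
Assume that $n\geq2$ and that $Z$ lies on three fibres, of types $(2,0),(2,0),(1,0)$ or $(2,0),(1,1),(1,0)$. Then $TX$ is not pseudoeffective.
\end{prop}

\begin{proof}
Suppose it is. Let the fibres lie over $t_1,t_2,t_3\in\bC$, take $f\in V_m$ not divisible by $q$, and apply Lemma \ref{l.extremal} with $j=W$.

In the first case, adding the two estimates of (4) gives $4w_{t_k}\lesssim b+2W$ for $k=1,2$. With (1) and (5) we get $b+nW\lesssim b+3W/2$. In the second case, (4), (2), (1) and (5) give $b+nW\lesssim b+W$. In both cases $W\lesssim0$.

Corollary \ref{c.fibre} now gives $o_{t_1}\gtrsim m$. By Lemma \ref{l.horizontal} we obtain $(1+\frac23+\frac12)m\lesssim2m$, which fails for large $m$.
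\end{proof}

\begin{prop}\label{p.path}
Assume that $n=0$ and $Z=\{(0,-1),(0,1),(1,1),(1,\infty),(-1,\infty)\}$. Then $TX$ is not pseudoeffective.
\end{prop}

\begin{proof}
Suppose it is, and let $f\in V_m$ be any non-zero tensor. The involution $(x,y)\mapsto(1/y,1/x)$ preserves $Z$. It acts by $(i,j)\mapsto(-j,-i)$ and $(u,v)\mapsto(-v,-u)$. Let $W'$ be the largest value of $-i$ occurring in $f$. Corollary \ref{c.fibre} gives $W'\lesssim W$, so $W'\approx W$ by symmetry.

For every extremal pair, Lemma \ref{l.extremal} gives
\[
b\lesssim w_0+w_1+w_{-1}\lesssim W+\frac b3+\frac{b-j}2,
\]
that is, $b+3j\lesssim6W$. The pair of each monomial is dominated by an extremal pair. Hence every non-zero $f_{ij}$ satisfies
\begin{equation}\label{e.degrees}
\deg_uf_{ij}\lesssim6W-3j\qquad\text{and}\qquad\deg_vf_{ij}\lesssim6W+3i,
\end{equation}
the second estimate following by symmetry.

Now take the extremal pair $(W,b)$. Using Lemma \ref{l.extremal}(2) at $t=\pm1$, we get $b\lesssim w_0+b-W$, and hence $w_0\approx W$. By \eqref{e.degrees}, the form $g=f_{-w_0,W}$ has degree $\lesssim3W$ in each of $u$ and $v$. By Lemma \ref{l.toric}, Corollary \ref{c.fibre} and symmetry, each of $u$, $v$, $2u+v$ and $u+2v$ occurs in $g$ with multiplicity $\gtrsim W$. Therefore
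\[
g=\bigl(uv(2u+v)(u+2v)\bigr)^kg_0,\qquad k\approx W,
\]
where $g_0$ has bounded degree in both variables. It follows that $m\approx4W$, $b\approx3W$ and $\ord_0c\approx2W$.

Thus the triple $(W,b,\ord_0c)$ takes only boundedly many values on $V_m\setminus\{0\}$. This triple determines the leading monomial of $f$ for a lexicographic order. So $\dim V_m$ is bounded, which contradicts $\dim V_m\geq m+1$.
\end{proof}

\subsection{A reflection principle}

For a linear form $\ell(u,v)$ we put $\ell^*(u,v)=\ell(u,-2u-v)$.

\begin{lem}[Reflection of linear factors]\label{l.reflection}
Let $G\in\bC[y,u,q]$ be a non-zero tensor which is regular along the exceptional curves over $(0,1)$ and $(0,-1)$. Write $G=\sum_{j\leq J}y^jG_j(u,v)$ with $G_J\neq0$. Then $J\geq0$. If $\ell^e$ divides $G_j$ for all $j\geq-J$, then
\[
\mult_{\ell^*}G_J\geq e-3J.
\]
\end{lem}

\begin{proof}
We restrict $G$ to the level curves $(u+v)^2-q^2=\lambda^2$. Regard $u$ and $\lambda$ as indeterminates and substitute
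\[
y=\frac{(\lambda-u)\tau+(\lambda+u)\tau^{-1}}{2\lambda},\qquad q=\frac{2\lambda}{\tau-\tau^{-1}},\qquad\text{so that}\qquad v=\lambda-u+\frac{2\lambda}{\tau^2-1}.
\]
Then $G$ becomes a rational function $\Phi$ of $\tau$ over $\bC(u,\lambda)$, with poles at most at $0,\infty,\pm1$.

Put $z=y-1$. By Lemma \ref{l.toric} at the point $(0,1)$, the tensor $G$ is a sum of terms $z^jg(u,zq)$, where $g$ is a form in which $u+zq$ has multiplicity at least $-j$. At $\tau=1$ the function $z$ has a simple zero, and
\[
zq=\frac{(\lambda-u)\tau-(\lambda+u)}{\tau+1}
\]
takes the value $-u$. Hence $\Phi$ is regular at $\tau=1$, and likewise at $\tau=-1$. So $\Phi=\sum_k\Phi_k(u,\lambda)\tau^k$ is a Laurent polynomial.

The substitution is invariant under $(\lambda,\tau)\mapsto(-\lambda,\tau^{-1})$, whence $\Phi_{-k}(u,\lambda)=\Phi_k(u,-\lambda)$. Expanding at $\tau=\infty$, we find that $\Phi_k=0$ for $k>J$ and that $\Phi_J=\bigl(\frac{\lambda-u}{2\lambda}\bigr)^JG_J(u,\lambda-u)$. Therefore
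\begin{equation}\label{e.lowest}
\Phi_{-J}=\Bigl(\frac{\lambda+u}{2\lambda}\Bigr)^JG_J(u,-\lambda-u)\neq0,
\end{equation}
and in particular $J\geq0$.

The same expansion expresses $\Phi_{-J}$ as a linear combination of the derivatives $(\partial_v^kG_j)(u,\lambda-u)$ with $j\geq-J$ and $k\leq J$. The coefficients lie in $(\lambda(\lambda-u))^{-J}\,\bC[u,\lambda]$. So $\ell(u,\lambda-u)$ has multiplicity at least $e-2J$ in $\Phi_{-J}$. By \eqref{e.lowest}, it has multiplicity at least $e-3J$ in $G_J(u,-\lambda-u)$. Setting $\lambda=u+v$ gives the assertion.
\end{proof}

\begin{prop}\label{p.32}
Assume that $n\geq2$, and that $Z$ lies either on two fibres of types $(3,0),(2,0)$ or on three fibres of types $(3,0),(1,0),(1,0)$. Then $TX$ is not pseudoeffective.
\end{prop}

\begin{proof}
Suppose it is. Let $F_\infty$ be the fibre of type $(3,0)$. We place the other two points at $(0,\pm1)$ in the first case and at $(\pm1,0)$ in the second. Take $f\in V_m$ not divisible by $q$, so that $W\geq0$, and put $\ell=u+nv$. Corollary \ref{c.fibre} in the coordinates $(x',y')$ gives
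\begin{equation}\label{e.infinity}
0\leq m-\mult_\ell f_{ij}\lesssim2W-3i-3nj\qquad\text{whenever }f_{ij}\neq0.
\end{equation}

There is an index $i_0$ with $f_{i_0W}\neq0$ and $-i_0\lesssim W$. In the first case this is Corollary \ref{c.fibre}. In the second, take the extremal pair $(W,b)$ and put $i_0=\deg c-b$. Then Lemma \ref{l.extremal}(1) gives $b+i_0\geq2b-w_1-w_{-1}\gtrsim b-W$. Now \eqref{e.infinity} yields $(3n-5)W\lesssim0$. Hence $W\approx0$ and $i_0\approx0$.

In the first case, let $P=y^2-1$ and
\[
G=R^{a+|i_0|}\sum_jy^jf_{i_0j}(u,v).
\]
This tensor is regular along the exceptional curves over $(0,\pm1)$. Its degree is $\approx m$, and $J=W(G)$ is bounded. For $j\geq-J$, the form $G_j$ lies in the ideal generated by the $f_{i_0j'}$ with $j'$ bounded. So $\mult_\ell G_j\gtrsim m$ by \eqref{e.infinity}. By Lemma \ref{l.reflection}, both $\ell$ and $\ell^*=(1-2n)u-nv$ have multiplicity $\gtrsim m$ in $G_J$. They are not proportional because $n\geq2$. Thus $2m\lesssim m$, a contradiction.

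In the second case, rescaling $y$ preserves the exceptional curves over $(\pm1,0)$. So
\[
G=\bigl(2xv+(x^2-1)p\bigr)^{a+W}\sum_ix^if_{iW}(u,v)
\]
is regular along them. By \eqref{e.infinity}, its largest $x$-weight is bounded, and its components of bounded $x$-weight contain $\ell$ with multiplicity $\gtrsim m$. We apply Lemma \ref{l.reflection} with the roles of $x$ and $y$ exchanged. The reflected form is $\ell(-u-2v,v)=-u+(n-2)v$. It is not proportional to $\ell$, and we reach the same contradiction.
\end{proof}

\begin{prop}\label{p.Y3}
The tangent bundle of $Y_3$ is not pseudoeffective.
\end{prop}

\begin{proof}
Suppose it is. View $Y_3$ as a blow-up of $\bF_1$, with three fibres of type $(1,1)$ over points of $\bC$, and take $f\in V_m$ not divisible by $q$. Lemma \ref{l.extremal}(3) and (5) give $W\lesssim0$. The fields $p,v$ form a frame of $T(-\log\sigma)$ at the generic point of $\sigma$. So $f$, as a section of $\Sym^mT(-\log\sigma)$, has a pole of bounded order along $\sigma$.

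We shall prove that $o_t\gtrsim3m/4$ for each of the three fibres, which contradicts Lemma \ref{l.horizontal}. By symmetry, it suffices to treat the fibre given by the first exceptional curve $C$ over $(0,0)$ in Example \ref{e.Y}. Define new coordinates $(x,y)$ by
\[
x_1=\frac x{y+1},\qquad x_2=\frac x{y-1}.
\]
They identify the blow-up of $\bP^1\times\bP^1$ at $(0,0)$ with the blow-up of $\bP^2$ at $(0,\pm1)$. The curve $C$ becomes $\{x=0\}$, the curve $\sigma$ becomes the line at infinity $E_{-1,-1}$, and the exceptional curve over $C\cap\sigma$ becomes $E_{0,-1}$. We make $f$ polynomial as in Notation \ref{n.V} and use weights in the new coordinates. The bound along $\sigma$ and Lemma \ref{l.toric} give
\begin{equation}\label{e.Y3}
i+j\lesssim0,\qquad\mult_vf_{ij}\gtrsim j,\qquad\mult_uf_{ij}\geq-i\qquad\text{whenever }f_{ij}\neq0.
\end{equation}

Let $-w$ be the smallest $x$-weight of $f$, and let $g$ be the corresponding component. The values of $u$ and $v$ on $dx_1/x_1$ depend only on $y$, so $f(dx_1)$ has order at least $m-w$ along $C$. It remains to show that $4w\lesssim m$.

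By \eqref{e.Y3} we have $W(g)\lesssim w$. Hence
\[
k\coloneqq\min\{w-a,\ 2w-2a-W(g)\}\approx w.
\]
If $k<0$, then $w\lesssim0$ and we are done. Otherwise Lemma \ref{l.fibre}(2), with $P=y^2-1$, gives $x^wg=R^kG$ for some $G\in\bC[y,u,q]$. Since $k\leq w-a$, the tensor $G$ is regular along the exceptional curves over $(0,\pm1)$. Its top weight $J=W(g)-k$ is $\lesssim0$, and it is non-negative by Lemma \ref{l.reflection}. In particular $W(g)\approx w$.

By \eqref{e.Y3}, the components of $g$ of $y$-weight at least $W(g)-2J$ contain $v$ with multiplicity $\gtrsim w$. The top form $(2u+v)^k$ of $R^k$ is prime to $v$. By descending induction on $j$, we get $\mult_vG_j\gtrsim w$ for all $j\geq-J$. As $v^*=-(2u+v)$, Lemma \ref{l.reflection} gives $\mult_{2u+v}G_J\gtrsim w$.

The top form of $g$ is $(2u+v)^kG_J$. It has degree $m$, and it contains $u$, $v$ and $2u+v$ with multiplicities $\gtrsim w$, $\gtrsim w$ and $\gtrsim2w$ respectively. Hence $4w\lesssim m$.
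\end{proof}

\section{Proof of Theorem \ref{t.main} and Corollary \ref{c.plane}}

\begin{proof}[Proof of Theorem \ref{t.main}]
The sufficiency follows from Lemma \ref{l.criterion} and Propositions \ref{p.sections}--\ref{p.quartic}.

Conversely, assume that $X=\Bl_Z\bF_n$ has pseudoeffective tangent bundle and that $|Z|\geq5$. By Proposition \ref{p.three}, every $\bP^1$-fibration on $X$ has at most three singular fibres. In particular $Z$ meets at most three fibres. By Lemma \ref{l.criterion}, no subset of $Z$ is one of the configurations in Propositions \ref{p.221}, \ref{p.path} and \ref{p.32}. By elementary transformations, Propositions \ref{p.221} and \ref{p.32} remain true if one or more fibres of type $(1,0)$ are replaced by fibres of type $(0,1)$, and then $n\geq1$ suffices.

\emph{Step 1: $n=0$.} The set $Z$ meets at most three members of each ruling. If it lies on two members of one ruling, we are in case \eqref{i.sections}. Otherwise we regard $Z$ as the set of edges of a bipartite graph, whose vertices are the three horizontal and the three vertical lines meeting $Z$. This graph has at least five edges and no isolated vertex. By Proposition \ref{p.path}, it contains no path with five edges.

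If the graph is disconnected, it is the union of a $4$-cycle and an edge, which is case \eqref{i.cayley}. Suppose that it is connected. If it had six or more edges, it would contain a connected spanning subgraph with six edges. Such a subgraph is a hexagon, a $4$-cycle with a pendant path of length two, or a $4$-cycle with pendant edges at two adjacent vertices. Each of these contains a path with five edges.

So the graph is a tree other than a path, and one side has degrees $(3,1,1)$. The other side has degrees $(3,1,1)$ or $(2,2,1)$. These are the cases \eqref{i.cross} and \eqref{i.quartic}.

\emph{Step 2: $n\geq1$ and $Z$ lies on two fibres.} Assume that $r_1\geq r_2$. If $r_1\leq2$, we are in case \eqref{i.two}. Let $r_1\geq3$. If $n\geq2$, then $r_2\leq1$ by Proposition \ref{p.32}. If $n=1$, we regard $X$ as a blow-up of $\bP^2$. The lines through a point of $Z\setminus\sigma$ on the second fibre would define a fibration with at least four singular fibres. Three come from the points of the first fibre, and one from the second fibre itself. Hence $r_2=0$. In either situation we are in case \eqref{i.qh}.

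\emph{Step 3: $n\geq2$ and $Z$ meets three fibres.} If each fibre contains at most one point off $\sigma$, these points lie on a section $y=\varphi(x)$ with $\deg\varphi\leq2$. This is case \eqref{i.sections}.

Otherwise some fibre has type $(r,\varepsilon)$ with $r\geq2$. By Proposition \ref{p.221}, the other two fibres contain one point each. Then $r=2$ by Proposition \ref{p.32}, and $\varepsilon=1$ because $|Z|\geq5$. After at most two elementary transformations we are in case \eqref{i.cross}.

\emph{Step 4: $n=1$ and $Z$ meets three fibres.} If a fibre contains a single point, an elementary transformation reduces us to Step 1 or Step 3. So assume that each contains at least two points.

Suppose that one fibre contains two points off $\sigma$. By Proposition \ref{p.221}, the other two contain no point of $\sigma$. We can therefore choose two points $z_k,z_k'$ off $\sigma$ on the $k$-th fibre, for $k=1,2,3$. We work in $\bP^2$, where $\sigma$ is contracted to a point $z_0$. The pencils of lines through $z_1$ and through $z_1'$ each give at most three singular fibres, one of which comes from the first fibre. After renaming, this forces
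\[
z_3=\overline{z_1z_2}\cap\overline{z_1'z_2'}\qquad\text{and}\qquad z_3'=\overline{z_1z_2'}\cap\overline{z_1'z_2}.
\]
Then the three diagonal points $z_0,z_3,z_3'$ of the quadrangle $z_1,z_1',z_2,z_2'$ are collinear. This is impossible in characteristic zero.

Hence all three fibres have type $(1,1)$. By Example \ref{e.Y} and Proposition \ref{p.Y3}, the set $Z$ lies on two disjoint sections. This is case \eqref{i.sections}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.plane}]
The three kinds of configurations are covered by cases \eqref{i.four}, \eqref{i.qh} and \eqref{i.cayley} of Theorem \ref{t.main}.

Conversely, assume that the tangent bundle is pseudoeffective, that $|Z|\geq6$, and that $Z$ is not collinear. By Proposition \ref{p.three}, each point of $Z$ is joined to the others by at most three lines. Applying this to a point outside a given line, we see that every line contains at most three points of $Z$. Thus $|Z|\leq7$.

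If $|Z|=7$, projection from a point of $Z$ gives three fibres of type $(2,0)$ on $\bF_1$, which was excluded in Step 4 above. If $|Z|=6$, every point lies on exactly two lines containing three points of $Z$. So there are four such lines, and $Z$ is the set of their pairwise intersections.
\end{proof}

\end{document}
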